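\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g^\epsilon}
\newcommand{\ghat}{\widehat{\mathfrak g}^{\,\epsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Traces and Cartan-free modules]
{A Trace Proof of the Classification of Simple Cartan-Free
Super-Virasoro Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

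\begin{document}

\begin{abstract}
We give an elementary proof of the Chen--Luo--Zhao classification of
simple super-Virasoro modules that are free of finite rank over
\(\C[L_0]\). A recursion for traces yields a cubic identity for the odd
generators, from which a Weyl algebra action is read off. One argument
covers both sectors, without \(A\)-covers or any result on weight modules.
\end{abstract}

\maketitle

\section{Introduction}

Adjoining one family of odd generators to the Virasoro algebra produces
the super-Virasoro algebras, which describe \(N=1\) superconformal
symmetry. The odd generators have indices in \(\Z+\epsilon\), with
\(\epsilon=0\) for the Ramond algebra and \(\epsilon=1/2\) for the
Neveu--Schwarz algebra.

We work over \(\C\) and fix \(\epsilon\in\{0,1/2\}\). The algebra
\(\ghat\) has a basis consisting of even elements \(L_m\) (\(m\in\Z\)),
odd elements \(G_p\) (\(p\in\Z+\epsilon\)) and an even central element
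\(C\), with
\begin{align*}
 [L_m,L_n]&=(n-m)L_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}C,\\
 [L_m,G_p]&=\Bigl(p-\frac m2\Bigr)G_{m+p},\\
 [G_p,G_q]&=-2L_{p+q}+\delta_{p+q,0}\frac{4p^2-1}{12}C.
\end{align*}
Its quotient \(\g=\ghat/\C C\) is generated by the \(G_p\). Modules over
these algebras carry a \(\Z_2\)-grading, which submodules and
homomorphisms respect. The parity change \(\Pi M\) has the action
\(x\,\Pi v=(-1)^{|x|}\Pi(xv)\). As in \cite{CLZ}, \emph{finite
Cartan-free} means free of finite rank over \(\C[L_0]\).

Mathieu \cite{Mathieu1992} determined the simple Harish-Chandra modules of
the Virasoro algebra, and Su \cite{Su} those of \(\ghat\).
Cai--Liu--L\"u \cite{CLL} and Cai--L\"u \cite{CL} later recovered Su's
theorem by the \(A\)-cover method of Billig--Futorny \cite{BF}.
On the Cartan-free side, Yang--Yao--Xia \cite{YYX} treated the
super-Virasoro modules of smallest rank, and Guo--Liu--L\"u--Zhao
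\cite{GLLZ} the simple Witt modules of any finite rank. Following the
Virasoro construction of L\"u--Zhao \cite{LZ}, Chen--Dai--Liu--Pei
\cite{CDLP} attached a \(\g\)-module \(H_{\epsilon,b}(P)\) to each
\(b\in\C\) and each module \(P\) over the Laurent Weyl algebra
\[
 \D=\C\langle t^{\pm1},D\rangle/(Dt-tD-t).
\]
Chen--Luo--Zhao recently showed that this construction accounts for every
finite rank. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CLZ}}]
\label{thm:main}
A module over \(\g\) or \(\ghat\) is nontrivial, simple and finite
Cartan-free if and only if it is isomorphic to
\[
 \Pi^\delta H_{\epsilon,b}(P),\qquad
 \delta\in\Z_2,\quad b\in\C\setminus\{\tfrac12\},
\]
for a simple \(\D\)-module \(P\) that is free of finite rank over
\(\C[D]\). In particular, \(C\) acts on it by zero. The module determines
\(\delta\), \(b\) and the isomorphism class of \(P\).
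\end{theorem}

The proof in \cite{CLZ}, the only earlier one we know, passes to a bounded
weight module. The Harish-Chandra classifications and the annihilation
lemmas of \cite{CLL,CL} then give \(C=0\) and a finitely generated
\(A\)-cover. Its simple subquotients are found separately in each sector,
using tensor factorizations from \cite{CLL,CL,XL} and a polynomiality
theorem from \cite{BFIK}.

We use none of these results, and work with the given module and its
traces over \(\C[L_0]\). We show that the trace of
\(G_{p_1}\cdots G_{p_k}\) is a polynomial of degree at most \(k/2\) in the
indices. It follows that \(G_pG_qG_r\) is affine in the indices on one
parity component when \(p+q+r\) is fixed, and the brackets then force
\[
 G_pG_qG_r=-G_{p+q+r}(L_0+r+2qb)
\]
there. The Weyl algebra acts on the other component through
\(t=G_{p+1}G_p^{-1}\). Apart from the definition of \(H_{\epsilon,b}(P)\)
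and linear algebra, we need only Dixmier's form of Schur's lemma
\cite{Dixmier}: an even endomorphism of a simple module of countable
dimension is a scalar.

Several of the tools have precedents. Polynomial traces and the trace form
come from Mathieu's coherent families \cite{Mathieu2000}, which Nilsson
\cite[Proposition~10]{Nilsson} connected with Cartan-free modules. The
recursion \eqref{eq:recursion} moves one factor around a trace, as in
Zhu's recursion for vertex operator algebras \cite{Zhu}. The difference
words of Section~\ref{sec:proof} are longer versions of the
differentiators used in \cite{BF,CLZ}.

\section{The modules \texorpdfstring{\(H_{\epsilon,b}(P)\)}{H(P)}}

\begin{definition}[{\cite[Proposition~3.4 and Theorem~3.6]{CDLP}}]
Given a \(\D\)-module \(P\) and \(b\in\C\), the \(\g\)-module
\(H_{\epsilon,b}(P)\) has even part \(P\), odd part a copy
\(\overline P\) of \(P\), and action determined by
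\begin{equation}
 G_pv=\overline{t^{p-\epsilon}\bigl(D+2(p-\epsilon)b\bigr)v},\qquad
 G_p\overline v=-t^{p+\epsilon}v\qquad(v\in P).
 \label{eq:H}
\end{equation}
\end{definition}

Our \(L_m\) is that of \cite{CLZ} and the negative of that of \cite{CDLP}.
By \eqref{eq:H}, \(L_0\) acts as \(D-2\epsilon b\) on \(P\) and as
\(D-2\epsilon b+\epsilon\) on \(\overline P\). The elements
\[
 T_m=\tfrac12\bigl(G_{\epsilon+1}G_{m-\epsilon-1}
      -G_\epsilon G_{m-\epsilon}\bigr),\qquad m\in\Z,
\]
act by
\begin{equation}
 T_mv=b\,t^mv,\qquad
 T_m\overline v=(\tfrac12-b)\,\overline{t^mv}.
 \label{eq:T}
\end{equation}

The next proposition is known from \cite[Section~4]{CDLP} and
\cite[Section~2]{CLZ}. For completeness we include a condensed proof along
the same lines.

\begin{proposition}
\label{prop:H}
Suppose that the \(\D\)-modules \(P,P'\) are simple and free of finite
rank over \(\C[D]\).
\begin{enumerate}
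\item For \(b\ne1/2\), the module \(H_{\epsilon,b}(P)\) is nontrivial,
simple and finite Cartan-free.
\item The subspace \(P\oplus\overline{DP}\) of \(H_{\epsilon,1/2}(P)\) is
a submodule isomorphic to \(\Pi H_{\epsilon,0}(P)\).
\item If \(\Pi^\delta H_{\epsilon,b}(P)\simeq
\Pi^{\delta'}H_{\epsilon,b'}(P')\), then \(\delta=\delta'\), \(b=b'\) and
\(P\simeq P'\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only simplicity needs proof. Since \(G_\epsilon v=\overline{Dv}\), a
nonzero submodule has nonzero odd part. This part is stable under \(L_0\)
and \(T_{\pm1}\), so it equals \(\overline P\) by \eqref{eq:T}. Finally,
\(G_\epsilon\overline P=P\).

(ii) By \eqref{eq:H}, the odd injection
\(H_{\epsilon,0}(P)\to H_{\epsilon,1/2}(P)\) given by
\(v\mapsto\overline{Dv}\) and \(\overline v\mapsto t^{2\epsilon}v\)
anticommutes with every \(G_p\).

(iii) We have \(G_\epsilon\overline P=P\) but
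\(G_\epsilon P=\overline{DP}\ne\overline P\). This singles out the
component \(P\), and hence \(\delta\). On that component we recover
\(b=T_0\), \(D=L_0+2\epsilon b\) and
\(t=G_{\epsilon+1}(G_\epsilon|_{\overline P})^{-1}\).
\end{proof}

\section{Traces and polynomiality}

From now on \(M\) is a simple finite Cartan-free \(\ghat\)-module; this
includes the case of \(\g\). By Schur's lemma, \(C\) acts by a scalar
\(c\). Hence a graded subspace stable under all \(G_p\) is a submodule.

\subsection{The trace form}

Write \(h=L_0\), \(K=\C(h)\) and \(M_K=K\otimes_{\C[h]}M\supset M\). An
operator \(X\) on \(M_K\) has \emph{weight} \(p\) if \(Xf(h)=f(h-p)X\) for
all \(f\in K\). Its kernel is then a \(K\)-subspace, and \(X\) is
bijective if it is injective. Each generator \(L_m\) or \(G_p\) extends to
\(M_K\), with weight equal to its index.

An operator of weight zero is \(K\)-linear and has a trace in \(K\). We
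always take the ordinary trace, not the supertrace. If \(X,Y\) have
weights \(p,-p\) and matrices \(A(h),B(h)\) in a \(K\)-basis, then \(XY\)
and \(YX\) have matrices \(A(h)B(h-p)\) and \(B(h)A(h+p)\). Therefore
\begin{equation}
 \tr(YX)(h)=\tr(XY)(h+p).
 \label{eq:cyclic}
\end{equation}

A \emph{word} is a product, possibly empty, of generators \(L_m\) and
\(G_p\), and a \emph{\(G\)-word} is a product of odd generators. A word is
\emph{neutral} if it is even and its indices sum to zero. Its trace then
lies in \(\C[h]\), since it preserves the free module \(M\). If \(F\) is
the trace of a neutral word \(X_pY\) with first letter \(X_p\), then
\eqref{eq:cyclic} gives
\begin{equation}
 F(h)-(-1)^{|X_p|}F(h+p)=\tr\,[X_p,Y].
 \label{eq:recursion}
\end{equation}
Here the superbracket \([X_p,Y]\) is a \(\C\)-linear combination of
shorter neutral words.

The first lemma extends an observation made in the proof of
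\cite[Lemma~2.3]{CLZ}.

\begin{lemma}
\label{lem:invertible}
All \(L_m\) and \(G_p\) are bijective on \(M_K\).
\end{lemma}

\begin{proof}
Suppose that \(L_mv=0\) with \(m\ne0\) and \(v\ne0\). For \(j\ge1\) we
have \(L_mL_{-m}^jv=(-2mjh+c_j)L_{-m}^{j-1}v\) with \(c_j\in\C\). Thus
\(L_{-m}^jv\) is killed by \(L_m^{j+1}\) but not by \(L_m^j\). The
subspaces \(\ker L_m^j\) then increase strictly, although
\(\dim_KM_K<\infty\). The remaining cases follow from \(L_0=h\) and
\(G_p^2=-L_{2p}-\delta_{p,0}\,c/24\).
\end{proof}

Let \(\B\subset\operatorname{End}_K(M_K)\) be the \(K\)-span of the
neutral \(G\)-words. It is a finite-dimensional unital \(K\)-algebra. Fix
neutral \(G\)-words \(w_1,\dots,w_\ell\) that span it.

\begin{lemma}
\label{lem:form}
If \(x\in\B\) and \(\tr(xw_i)=0\) for all \(i\), then \(x=0\).
\end{lemma}

\begin{proof}
These elements form an ideal \(J\) of \(\B\). Each \(x\in J\) is
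nilpotent, because \(\tr x^j=0\) for all \(j\ge1\). Hence \(J\) is
nilpotent and kills a nonzero vector of \(M_K\). Clearing denominators, we
see that the graded subspace \(M'=\{v\in M:Jv=0\}\) is nonzero.

By Cayley--Hamilton,
\(G_p^{-1}=(G_{-p}G_p)^{-1}G_{-p}\in\B G_{-p}\). So
\(x\mapsto G_p^{-1}xG_p\) maps \(\B\) into itself, bijectively by
dimension. By \eqref{eq:cyclic}, this automorphism only shifts the
variable in traces, so it preserves \(J\). Thus \(G_pM'\subset M'\) for
all \(p\), whence \(M'=M\) and \(J=0\).
\end{proof}

\begin{lemma}
\label{lem:finite}
The operators \(G_rG_{-r}\), \(r\in\Z+\epsilon\), span a
finite-dimensional space over \(\C\).
\end{lemma}

\begin{proof}
The trace \(F\) of a neutral word \(X_pY\) of length \(k\) has degree at
most \(k\), by induction on \(k\). Indeed, if \(X_p=L_0\), then
\(F=h\tr Y\). Otherwise, for nonconstant \(F\), the left side of
\eqref{eq:recursion} has degree at least \(\deg F-1\), and the right side
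has degree at most \(k-1\). By Lemma~\ref{lem:form}, the map
\(x\mapsto(\tr(xw_i))_i\) therefore embeds the span in a space of
\(\ell\)-tuples of polynomials of bounded degree.
\end{proof}

\subsection{Polynomiality}

Bracketing a linear relation among the \(G_rG_{-r}\) with two odd
generators turns it into a recurrence with constant coefficients for the
products \(L_aL_{n-a}\). Below, \emph{affine} means polynomial of degree
at most one.

\begin{proposition}
\label{prop:LL}
We have \(c=0\). For each \(n\in\Z\), the operator \(y_n(a)=L_aL_{n-a}\)
is a polynomial function of \(a\in\Z\), of degree bounded independently of
\(n\).
\end{proposition}

\begin{proof}
Call a finite sum \(f=\sum_{r\in\Z+\epsilon}f_rz^r\) with complex
coefficients a \emph{relation} if \(f_{-r}=-f_r\) and
\(\sum_rf_rG_rG_{-r}=0\). By Lemma~\ref{lem:finite}, there are nonzero
relations of arbitrarily large degree. Applying \(\ad G_p\ad G_q\) with
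\(p+q=n\) to a relation gives
\begin{multline*}
 \sum_rf_r\bigl([G_q,G_r][G_p,G_{-r}]-[G_p,G_r][G_q,G_{-r}]\bigr)\\
 =-\sum_rf_r\bigl((2p-q-r)G_{n+r}G_{-r}+(2p-q+r)G_rG_{n-r}\bigr).
\end{multline*}
For fixed \(n\), the right side is affine in \(q\). On the left, replace
\(r\) by \(-r\) in the second product. With \(\{x,y\}=xy+yx\) and
\(\gamma_r=(4r^2-1)c/24\), the left side becomes
\[
 4\sum_rf_r\bigl\{L_{q+r}-\delta_{q+r,0}\gamma_r,\
                  L_{n-q-r}-\delta_{q+r,n}\gamma_r\bigr\}.
\]
Let \(z^r\) act on functions by \((z^ry)(q)=y(q+r)\). Put
\(f^*=\sum_r\gamma_rf_rz^r\), and let \(\chi_n\) be the indicator function
of \(\{0,n\}\). If \(n\ne0\) or \(c=0\), then
\(\{L_a,L_{n-a}\}-2y_n(a)\) is affine in \(a\), and we conclude that
\begin{equation}
 fy_n-(f^*\chi_n)L_n\quad\text{is an affine function.}
 \label{eq:affine}
\end{equation}

Take \(n=1\) and nonzero relations \(f,g\) of distinct degrees \(R,S>0\).
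Eliminating \(y_1\) from \eqref{eq:affine} shows that
\(\bigl((gf^*-fg^*)\chi_1\bigr)L_1\) is affine. It has finite support, so
it vanishes. Now \(L_1\ne0\), and a nonzero Laurent polynomial in \(z\)
cannot kill the finitely supported function \(\chi_1\). Hence
\(gf^*=fg^*\). Comparing leading coefficients gives \(\gamma_R=\gamma_S\),
so \(c=0\).

By \eqref{eq:affine}, all the \(y_n\) now satisfy the same recurrence
\((z-1)^2fy_n=0\). Consequently they have unique finite expansions
\(y_n(a)=\sum_{\zeta\in\C^\times}\zeta^ay_{n,\zeta}(a)\), where the
\(y_{n,\zeta}\) are polynomials of uniformly bounded degree. Expanding
\([L_1,L_aL_{n-1-a}]\) and comparing the terms in \(\zeta^a\), we obtain
\[
 [L_1,y_{n-1,\zeta}(a)]
 =\zeta(a-1)y_{n,\zeta}(a+1)+(n-2-a)y_{n,\zeta}(a).
\]
If \(\zeta\ne1\) and \(y_{n,\zeta}\ne0\), this forces
\(\deg y_{n-1,\zeta}>\deg y_{n,\zeta}\), and iteration contradicts the
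uniform bound. So only \(\zeta=1\) occurs.
\end{proof}

\begin{proposition}
\label{prop:degree}
Fix a sequence of letters \(L\) and \(G\), in which \(L\) occurs \(k\)
times and \(G\) occurs \(2j\) times. The trace of a neutral word with this
sequence of letters is a polynomial in \(h\) and the indices, of total
degree at most \(k+j\).
\end{proposition}

\begin{proof}
First let \(j=0\). We may assume \(k\ge1\). For \(\mathbf m\in\Z^k\) with
\(\sum m_i=0\), put \(F_k(\mathbf m;h)=\tr(L_{m_1}\cdots L_{m_k})\). Use
the partial sums \(m_1+\dots+m_i\), \(i<k\), as coordinates. Varying one
of them changes two adjacent indices and keeps their sum fixed. By
Proposition~\ref{prop:LL}, \(F_k\) is polynomial of bounded degree in each
coordinate, so it is a polynomial by interpolation.

Let \(\mathbf e_i\) be the standard basis vectors. For the word
\(L_aL_{m_1-a}L_{m_2}\cdots L_{m_k}\), equation \eqref{eq:recursion} reads
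\begin{multline*}
 F_{k+1}(a,\mathbf m-a\mathbf e_1;h)
 -F_{k+1}(a,\mathbf m-a\mathbf e_1;h+a)\\
 =\sum_{i=1}^k(m_i-a-a\delta_{i,1})\,
   F_k\bigl(\mathbf m+a(\mathbf e_i-\mathbf e_1);h\bigr).
\end{multline*}
Both sides are polynomials, so we may differentiate at \(a=0\). Since
\(F_{k+1}(0,\mathbf m;h)=hF_k(\mathbf m;h)\) and
\(\sum_im_i(\mathbf e_i-\mathbf e_1)=\mathbf m\), the result is
\[
 -\partial_h(hF_k)=-(k+1)F_k+EF_k,
\]
where \(E\) is the Euler operator of the hyperplane \(\sum m_i=0\). Thus
\((E+h\partial_h)F_k=kF_k\), and \(F_k\) is homogeneous of degree \(k\).

For \(j>0\) we use induction on the length. By \eqref{eq:cyclic}, rotating
the word shifts \(h\) by a linear form in the indices, so we may assume
that the word is \(G_pY\). In the expansion of \([G_p,Y]\), a bracket with
a letter \(G\) has a constant coefficient and preserves \(k+j\). A bracket
with a letter \(L\) has a linear coefficient and lowers \(k+j\) by one.
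Hence \(\tr\,[G_p,Y]\) is a polynomial of degree at most \(k+j\). By
\eqref{eq:recursion},
\[
 \tr(G_pY)=(1+e^{p\partial_h})^{-1}\tr\,[G_p,Y].
\]
The inverse is a power series in \(p\partial_h\), so it preserves
polynomials and does not raise their total degree.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{A cubic identity}

We now transfer the degree bound from traces to vectors. For a function of
\(\mathbf p\in(\Z+\epsilon)^k\) and \(1\le i<k\), set
\(\Delta_iF(\mathbf p)=F(\mathbf p+\mathbf e_i-\mathbf e_{i+1})
-F(\mathbf p)\). A \emph{difference word} is an expression
\[
 u=\Delta_{i_1}\cdots\Delta_{i_d}(G_{p_1}\cdots G_{p_k}),
 \qquad k\ge1,\quad d\ge0,
\]
and its \emph{excess} is \(2d-k\). All terms of \(u\) have the same weight
and parity. A product of difference words is a difference word, and the
excesses add. Let \(N\subset M\) be the common kernel of the difference
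words of positive excess.

\begin{lemma}
\label{lem:N}
The subspace \(N\) is nonzero, graded, and stable under \(h\) and \(T_0\).
\end{lemma}

\begin{proof}
Difference words are homogeneous, and
\(2T_0=\Delta_1(G_\epsilon G_{-\epsilon})\) has excess zero. So it remains
to show that \(N\ne0\).

By Proposition~\ref{prop:degree}, the trace of a neutral \(G\)-word of
length \(k\) has degree at most \(k/2\) in the indices. Hence an even
difference word of weight zero and positive excess has trace zero. Given
any difference word \(u\), choose a \(G\)-word \(w\) of length one or two
such that \(uw\) is even of weight zero. If the excess of \(u\) is greater
than \(2+\max_i\operatorname{length}(w_i)\), then \(\tr(uww_i)=0\) for all
\(i\). In that case \(uw=0\) by Lemma~\ref{lem:form}, and \(u=0\) by
Lemma~\ref{lem:invertible}. Among the difference words that do not vanish
on \(M\), there is therefore one of largest excess. Its image lies in
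\(N\).
\end{proof}

\begin{proposition}
\label{prop:cubic}
After replacing \(M\) by \(\Pi M\) if necessary, we have
\(M_{\bar0}=\sum_pG_pM_{\bar1}\), and there is \(b\in\C\) such that
\begin{equation}
 G_pG_qG_r=-G_{p+q+r}(h+r+2qb)\quad\text{on }M_{\bar1}
 \label{eq:cubic}
\end{equation}
for all \(p,q,r\in\Z+\epsilon\).
\end{proposition}

\begin{proof}
Let \(v\in N\). Second differences of \(G\)-words of length two or three
have positive excess, so they kill \(v\). Thus \(G_qG_{-q}v\) is affine in
\(q\), with slope \(2T_0v\), and \([G_q,G_{-q}]=-2h\) gives
\[
 G_qG_{-q}v=(2qT_0-h)v.
\]
Likewise, \(G_pG_qG_rv\) is affine on each plane \(p+q+r=s\). We have just
computed it on the line \(q+r=0\), so for some \(v_s\in M\),
\[
 G_pG_qG_rv=G_s(2qT_0-h)v+(q+r)v_s.
\]
Choose \(p\ne r\) with \(2p+r=s\), and substitute this formula in
\(G_p^2G_r-G_rG_p^2=(p-r)G_s\). We find \(v_s=-G_sv\). With
\(\beta=\frac12-T_0\), this says
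\begin{equation}
 G_pG_qG_rv=-G_{p+q+r}(h+r+2q\beta)v,\qquad v\in N.
 \label{eq:beta}
\end{equation}

The vector \(v'=(h+r+2q\beta)v\) lies in \(N\) and does not depend on
\(p\). For a difference word \(u\) of positive excess, \eqref{eq:beta}
therefore gives \(uG_qG_rv=-u'v'=0\), where \(u'\) is \(u\) with its last
index increased by \(q+r\). Hence \(G_qG_rN\subset N\). Changing parity if
necessary, assume \(N_{\bar1}\ne0\). Then
\(N_{\bar1}\oplus\sum_pG_pN_{\bar1}\) is a nonzero submodule, so
\(M_{\bar1}=N_{\bar1}\) and \(M_{\bar0}=\sum_pG_pM_{\bar1}\).

It remains to see that \(\beta\) is a scalar on \(M_{\bar1}\). The
definition of \(T_0\) and \eqref{eq:beta} give \(T_0G_r=G_r\beta\) on
\(M_{\bar1}\). Since \(\beta\) commutes with \(h\), for
\(v\in M_{\bar1}\) we get
\begin{align*}
 G_p\beta G_qG_rv=T_0G_pG_qG_rv
 &=-G_{p+q+r}(h+r+2q\beta)\beta v\\
 &=G_pG_qG_r\beta v=G_pG_qT_0G_rv.
\end{align*}
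Cancelling \(G_p\) shows that \(\beta G_q=G_qT_0\) on \(M_{\bar0}\). The
map equal to \(T_0\) on \(M_{\bar0}\) and to \(\beta\) on \(M_{\bar1}\) is
thus an even endomorphism of \(M\). By Schur's lemma it is a scalar \(b\).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (iii) of Proposition~\ref{prop:H} show that the listed
modules have the required properties and determine their parameters.

Conversely, let \(M\) be simple and finite Cartan-free. Then \(C\) acts by
zero by Proposition~\ref{prop:LL}. Choose the parity and the scalar \(b\)
as in Proposition~\ref{prop:cubic}. Fixing \(q,r\) with \(q+r=1\) in
\eqref{eq:cubic}, we see that
\[
 G_p^{-1}G_{p+1}=-G_qG_r(h+r+2qb)^{-1}\quad\text{on }KM_{\bar1}
\]
is independent of \(p\). Hence \(G_{p+2}=G_{p+1}G_p^{-1}G_{p+1}\) there,
and the bijection \(t=G_{p+1}G_p^{-1}\) of \(KM_{\bar0}\) is also
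independent of \(p\). It has weight one, and \(t^{\pm1}G_p=G_{p\pm1}\) on
\(M_{\bar1}\). So \(t^{\pm1}\) preserve
\(P=M_{\bar0}=\sum_pG_pM_{\bar1}\). Together with \(D=h+2\epsilon b\),
they make \(P\) a \(\D\)-module, free of finite rank over \(\C[D]\).

Define an injection \(\iota:M\to H_{\epsilon,b}(P)\) as the identity on
\(M_{\bar0}\) and by \(\iota(v)=-\overline{G_{-\epsilon}v}\) for
\(v\in M_{\bar1}\). For such \(v\), equations \eqref{eq:H} and
\eqref{eq:cubic} give
\begin{align*}
 G_q\iota(v)&=t^{q+\epsilon}G_{-\epsilon}v=\iota(G_qv),\\
 \iota(G_qG_rv)&=\overline{G_{q+r-\epsilon}(h+r+2qb)v}
   =\overline{t^{q-\epsilon}(h+2qb)G_rv}=G_q\iota(G_rv).
\end{align*}
The vectors \(v\) and \(G_rv\) span \(M\), so \(\iota\) is a homomorphism.
If \(P'\) is a nonzero \(\D\)-submodule of \(P\), then
\(\iota^{-1}(H_{\epsilon,b}(P'))\) is a submodule of \(M\) with even part
\(P'\). Hence \(P'=P\), and \(P\) is simple.

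If \(b\ne1/2\), then \(\iota\) is an isomorphism by
Proposition~\ref{prop:H}(i). If \(b=1/2\), then \(\iota(M)\) and
\(P\oplus\overline{DP}\simeq\Pi H_{\epsilon,0}(P)\) are simple submodules
of \(H_{\epsilon,1/2}(P)\) that both contain \(P\), so they coincide. In
either case \(M\) is isomorphic to one of the listed modules.
\end{proof}

\end{document}
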